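\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Pers}{Pers}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Total Persistence and Integrability of Level Set Cohomology
at the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
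\maketitle

\begin{abstract}
The \emph{level set barcode} of a real-valued function lists the
indecomposables of its relative interlevel set cohomology, and it is
stable under uniform perturbations. We determine how much cohomology the fibers of a map of finite smoothness
can carry. For a function of H\"older class $s\geq 1$ on a closed
$n$-manifold we show that the $(n/s)$-th powers of the bar lengths are
summable. In particular, Lipschitz functions have bounded
\emph{total persistence} of degree $n$. Moreover, for a map to $\R^m$ of
class $s\geq n-m+1$ we show that the total Betti number of the fibers is
integrable to the power $s/(n-m+1)$. Thus its integral is finite under
the smoothness hypothesis of Sard's theorem. For $n=m$ this settles the
critical case in Gulevich's theorem on the \emph{Banach indicatrix}.
Finally, we give examples showing that neither exponent can be improved.
\end{abstract}

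\section{Introduction}

This paper is concerned with the average topological complexity of the
fibers of a map $f\colon M\to\R^m$, where $M$ is a closed manifold of
dimension $n\geq m$ and $f$ has $s$ bounded derivatives. A single fiber
may be an arbitrary closed set. So the natural question is for which
exponents $p$ the integral
\begin{equation}\label{eq:problem}
  \int_{\R^m} b\big(f^{-1}(y)\big)^p \dd y
\end{equation}
has to be finite, where $b$ denotes the total Betti number. For $n=m=p=1$
this integral is the total variation of $f$ by \cite{Ban25}. For
real-valued functions of several variables, and with the number of
components in place of $b$, the question belongs to the theory of
variations of \cite{Kro50,Vit55,Iva75}. We claim nothing new in that
special case.

Let $d:=n-m+1$, which is the number of derivatives in Sard's theorem.
Sufficient conditions for maps to $\R^m$, again for the number of
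components, were given by \cite{Gul84}. For $n=m$ and integral $s$ it was
shown in \cite{Gul85} that \eqref{eq:problem} is finite for $p<s$ and may
be infinite for $p>s$, which leaves the case $p=s$. Higher Betti numbers
were treated by \cite{Yom85}. There the topology of a fiber is bounded in
terms of the distance from the nearly critical values, a method that
leads to the exponents $p<(s-d)/n$. With Theorem~\ref{thm:integrability}
and Example~\ref{exm:sharp} we answer the question for all $n\geq m$ and
all real $s\geq d$:
\begin{quote}
  The integral \eqref{eq:problem} is finite for every map of class $s$
  iff $p\leq s/d$.
\end{quote}
In particular, $d$ derivatives make the total Betti number integrable,
and fewer do not.

For $m=1$ there is a finer question, which concerns the sum $\Pers_p(f)$
of the $p$-th powers of the lengths of the bars of $f$. By \cite{CEHM10}
this sum is bounded on $1$-Lipschitz functions for $p>n$, and such a
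bound is the hypothesis of their Wasserstein stability theorem. The bound
fails for $p<n$, see \cite[Section 3]{ST20}. For functions with an
integral number $s$ of derivatives, even in a Sobolev sense, it is shown
in \cite{BPPPSS22} that there are $O(\delta^{-n/s})$ bars longer than
$\delta$; see also \cite{Per20} for H\"older functions. This gives all
$p>n/s$, but it diverges logarithmically at $p=n/s$. The critical
exponent was reached for $n=s=2$ by \cite{PS07,PPS19}. In
Theorem~\ref{thm:pers} we show
\begin{equation*}
  \Pers_{n/s}(f)\leq C\,\|f\|_{\cC^s}^{n/s}
\end{equation*}
in every dimension, for every real $s\geq 1$, and with bars of all degrees
included. For $s<1$ this is false. We work with H\"older norms throughout
and do not address the Sobolev range of \cite{BPPPSS22}.

For $m=1$ the bars can be read off the \emph{relative interlevel set cohomology (RISC)}
of \cite{BBF21}, which builds on \cite{CdSM09,BEMP13}. Its structure
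theorem describes the cohomology of all interlevel sets by a single
multiset of blocks, and uniformly close functions have interleaved RISC.
So the Betti numbers of level sets, which are unstable, can be split
according to the lengths of the bars that carry them. The part carried by
bars longer than $\delta$ can then be estimated on any function that is
close enough to $f$ at the scale $\delta$. As in \cite{Yom85,BPPPSS22} we
build such a function from local polynomials. What is new is the
accounting. We charge the critical points of the approximation to subsets
of $M$ in such a way that the charges from \emph{all} scales together are
bounded.

In Section~\ref{sec:barcode} we recall the consequences of the structure
and stability theorems that we need, and we bound the number of long bars
in terms of a cover by balls. In Section~\ref{sec:pers} we prove
Theorem~\ref{thm:pers}. For $s>1$ the main ingredient is a packing
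estimate, which is Lemma~\ref{lem:packing}. For $s=1$ we use a square
function in the spirit of \cite{Dor85} and, on surfaces, a surgery of
level sets.

In Section~\ref{sec:integrability} we turn to \eqref{eq:problem}. A map to
$\R^m$ has no barcode. For $n>m$ we therefore exhibit each regular fiber
as a retract of an interlevel set of an auxiliary real-valued function,
which we then compare to a Morse function. The use of a retraction to
compare Betti numbers is related to the semicontinuity theorem of
\cite{LS24}. The packing estimate allows us to sum over scales once more.
For $n=m$ this argument misses the critical exponent. In that case the
generic fibers are finite and no cohomology is needed. We combine a
stopping time of the kind used in \cite{FP78} with the reparametrizations
of \cite{Yom87,Gro87}, which were applied to Sard's theorem in
\cite{Bur11}. Section~\ref{sec:indicatrix}, which treats this case, does
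not depend on Section~\ref{sec:pers}. The two appendices contain what we
need about semialgebraic sets and about covers.

\section{The Level Set Barcode}
\label{sec:barcode}

We fix a field $K$ and we set $b(X):=\dim_K H^\bullet(X;K)$. For a real
number $s>0$ we write $s=k+\alpha$ with $k$ an integer and
$0<\alpha\leq 1$, and we set $\cC^s:=C^{k,\alpha}$. So $\cC^1$ is the
class of Lipschitz maps, and for integral $s$ the class $\cC^s$ contains
$C^s$. We choose the norms so that they dominate the supremum of $|f|$
and, for $s\geq 1$, that of the operator norm $|Df|$.

Let $M$ be a closed connected smooth manifold of dimension $n\geq 1$. By
Nash's theorem \cite[Chapter 14]{BCR98} we may assume that $M$ is a smooth
semialgebraic submanifold of some $\R^N$. We use the Euclidean distance
and we write $B(x,R):=\{z\in M \mid |z-x|<R\}$. Gradients are taken along
$M$. Unless stated otherwise, the constants $c,C>0$ and those implicit in
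$\lesssim$ depend on $M$, $m$, and $s$ only.

Near any $x\in M$ we may write $M$ as the graph of a map $\eta$ over
$T_xM$. Then $\eta(w)=E(w)w$ with $E(w):=\int_0^1D\eta(tw)\dd t$, and the
coordinates $v:=(1+E^\top E)^{1/2}w$ satisfy $|v|^2=|w|^2+|\eta(w)|^2$.
After dilating $M$ once, we thus have diffeomorphisms
\begin{equation*}
  \theta_x\colon\{v\in\R^n\mid |v|<4\}\to B(x,4)
  \quad\text{with}\quad |\theta_x(v)-x|=|v|,
\end{equation*}
whose derivatives, and those of their inverses, are bounded uniformly in
$x$. Moreover, let $\|f\|_{\cC^s}\leq 1$ with $s>1$. Extending $f$ to a
tubular neighborhood we obtain Taylor polynomials $P_x$ on $\R^N$ of
degree at most $k$ with
\begin{equation}\label{eq:taylor}
  |f-P_x|(z)\lesssim|z-x|^s
  \quad\text{and}\quad
  |\nabla f-\nabla P_x|(z)\lesssim|z-x|^{s-1}
  \quad\text{for } z\in M.
\end{equation}

Our set of scales is $\D:=\{1,\frac12,\frac14,\dots\}$. For $r\in\D$ we
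tile $\R^N$ by half-open cubes of diameter $r$, and we write $\cov_r(S)$
for the number of cubes meeting $S\subseteq M$. Up to constant factors
this is the number of balls of radius $r$ needed to cover $S$. In
particular, $\cov_r(M)\lesssim r^{-n}$.

Now let $f\colon M\to\R$ be continuous. If the open interlevel sets of $f$
have finite-dimensional cohomology, then its RISC is a direct sum of
blocks by \cite[Section 3]{BBF21}. Each block determines a degree and an
interval, called a \emph{bar}. By \cite[Section 3.2]{BBF21} the blocks
correspond to the points of the extended persistence diagram of
\cite{CEH09}, the two coordinates of a point being the ends of its bar.
This diagram exists for every continuous function on $M$ by
\cite{CdSGO16}, and we use it to define the bars in general. Whether a bar
contains its ends will not matter. We use the structure and stability
theorems in the following form.

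\begin{thm}[\cite{CEH09,CdSM09,CdSGO16,BBF21}]\label{thm:barcode}
Let $f,g\colon M\to\R$ be continuous.
\begin{enumerate}[(1)]
\item If $g$ is a Morse function, then it has no more bars than critical
points, and any regular value $t$ lies in exactly $b(g^{-1}(t))$ bars.
\item If $\|f-g\|_\infty\leq\delta$, then there is an injection from the
bars of $f$ longer than $2\delta$ to the bars of $g$ that moves each end
by at most $\delta$.
\item The finite bars of the sublevel set persistence and of the
superlevel set persistence of $f$ are among the bars of $f$.
\end{enumerate}
\end{thm}

\begin{dfn}
We write $\beta_\delta(f)$ for the number of bars of $f$ longer than
$\delta$. For $p>0$ the \emph{total persistence of degree $p$} is
$\Pers_p(f):=\sum_I|I|^p$, where $I$ ranges over all bars of $f$.
\end{dfn}

We call a finite family of balls \emph{thin} if the number of
corresponding open balls of $\R^N$ through any one point is bounded by a
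constant depending on $N$ only. Given a thin cover of $M$ by balls
$B_i=B(x_i,R_i)$ and polynomials $P_i$ on $\R^N$ we define their
\emph{patching} as the $C^2$-function
\begin{equation*}
  g:=\frac{\sum_i\psi_iP_i}{\sum_i\psi_i}\colon M\to\R,
  \quad\text{where}\quad
  \psi_i(z):=\big(1-|z-x_i|^2/R_i^2\big)_+^3 .
\end{equation*}

\begin{prp}\label{prp:patching}
Suppose that each $P_i$ has degree at most $k+1$ and that
$|f-P_i|\leq\delta$ on $B_i$. If some neighborhood of the critical set of
$g$ meets only $J$ of the balls, then $\beta_{3\delta}(f)\lesssim J$.
\end{prp}

\begin{proof}
The $2$-jet of $\psi_i$ vanishes outside $B_i$. So the $2$-jet of $g$ at
$z$ is that of a rational function of bounded degree, which depends only
on the set $\{i\mid z\in B_i\}$. By Lemma~\ref{lem:nerve} only
$\lesssim J$ such sets occur near the critical set. Thus
Lemma~\ref{lem:morse} below provides a Morse function within
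$\frac32\delta$ of $f$ with $\lesssim J$ critical points. Now we apply
Theorem~\ref{thm:barcode}.(1--2).
\end{proof}

\begin{lem}\label{lem:morse}
Let $g\colon M\to\R$ be of class $C^2$ and let $g_1,\dots,g_J$ be
quotients of polynomials of degree at most $\Delta$. Suppose that at each
point of some neighborhood $V$ of the critical set of $g$ one of the
$g_j|_M$ is defined and has the same $2$-jet as $g$. Then $g$ is a uniform
limit of smooth Morse functions with at most $C(M,\Delta)J$ critical
points.
\end{lem}

\begin{proof}
Let $a$ be a regular value of the $C^1$-map
$(z,\xi)\mapsto\xi-\nabla g(z)$ from the normal bundle of $M$ to $\R^N$.
As both spaces have dimension $N$, almost every $a$ will do. Then all
critical points of $g+\langle a,-\rangle$ are non-degenerate, and they lie
in $V$ if $a$ is small. Each of them is therefore a non-degenerate, hence
isolated, critical point of some $g_j+\langle a,-\rangle$ on $M$. The
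critical sets of such functions form a semialgebraic family, so by
Theorem~\ref{thm:semialg}.(1) each has at most $C(M,\Delta)$ isolated
points. Finally, a $C^2$-small smoothing preserves the number of critical
points and their non-degeneracy.
\end{proof}

\section{Total Persistence}
\label{sec:pers}

Covering $M$ by balls of radius $r$ and applying
Proposition~\ref{prp:patching} shows that $r^n\beta_{Cr^s}(f)$ is bounded.
We show that these numbers are in fact summable.

\begin{prp}\label{prp:sum}
Suppose that $s>1$, or that $s=1$ and $n\geq 3$. Then there is a constant
$C\geq2$ such that any $f\colon M\to\R$ with $\|f\|_{\cC^s}\leq 1$
satisfies
\begin{equation*}
  \sum_{r\in\D}r^n\beta_{Cr^s}(f)\lesssim 1 .
\end{equation*}
\end{prp}

We postpone the proof and state the main consequence first.

\begin{thm}\label{thm:pers}
Let $s\geq 1$. Any function $f\colon M\to\R$ of class $\cC^s$ satisfies
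\begin{equation*}
  \Pers_{n/s}(f)\lesssim\|f\|_{\cC^s}^{n/s}.
\end{equation*}
\end{thm}

\begin{proof}
By homogeneity we may assume $\|f\|_{\cC^s}\leq 1$. Then no bar is longer
than $2$. So any bar of positive length has its length in
$(Cr^s,C(2r)^s]$ for some $r\in\D$, and it contributes $\lesssim r^n$.
Thus the claim follows from Proposition~\ref{prp:sum}, unless $s=1$ and
$n\leq 2$. That case is Lemma~\ref{lem:surface} below.
\end{proof}

Adding a constant to $f$ does not change the lengths of its bars. So for
$s=1$ the theorem says that every closed Riemannian $n$-manifold
\emph{implies bounded degree-$n$ total persistence} in the sense of
\cite{CEHM10}. In homological degree $0$ the following corollary is the
classical bound on the edges of a Euclidean minimal spanning tree, which
goes back to \cite{GP68}.

\begin{cor}
For any non-empty compact set $X\subseteq[0,1]^n$ the finite bars of the
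filtration of $\R^n$ by the distance to $X$ satisfy
$\sum_I|I|^n\leq C(n)$.
\end{cor}

\begin{proof}
The $t$-neighborhood of $X$ is star-shaped for $t>\sqrt n$. So all finite
bars also occur in the sublevel set persistence of
$\min\{\operatorname{dist}(-,X),2\sqrt n\}$, viewed as a function on a
flat torus of side $10n$. Now we apply Theorem~\ref{thm:barcode}.(3) and
Theorem~\ref{thm:pers}.
\end{proof}

\subsection{Differentiable Functions}

\begin{proof}[Proof of Proposition~\ref{prp:sum} for $s>1$]
Let $r\in\D$. For a constant $\Lambda\geq 1$ to be chosen we set
\begin{equation*}
  A_r:=\{|\nabla f|\leq(\Lambda r)^{s-1}\}
  \quad\text{and}\quad
  \Sigma_r:=\{|\nabla f|=(\Lambda r)^{s-1}\}.
\end{equation*}
Moreover, we consider the $1$-Lipschitz function
\begin{equation*}
  R(x):=\max\Big\{r,\ \sup\big\{R\leq 1 \bigm|
  \osc_{B(x,R)}f\leq r^s\big\}\Big\}.
\end{equation*}
By Lemma~\ref{lem:cover} there is a thin cover $\cF_1$ of $A_r$ by balls
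$B(x,R(x))$ with $x\in A_r$. Let $\cF_2$ be the family of balls of radius
$r$ around the points of a maximal $r/2$-separated subset of
$M\setminus A_r$. Then $\cF_1\cup\cF_2$ is a thin cover of $M$. We call a
ball \emph{large} if its radius exceeds $r$. To a large ball with center
$x$ we assign the constant $f(x)$, and to any other ball we assign the
Taylor polynomial at its center. In both cases the error is
$\lesssim r^s$. Let $g$ be the patching of these polynomials.

First we show that all critical points of $g$ lie in $A_r$. On a large
ball the oscillation of $f$ is at most $r^s$. In the chart at its center,
any of its points $z$ lies in a Euclidean ball of radius $r$ contained in
it. On this smaller ball the Taylor polynomial of $f$ at $z$ has
oscillation $\lesssim r^s$. By the equivalence of norms on polynomials of
degree at most $k$ we get $|\nabla f(z)|\lesssim r^{s-1}$. Thus all large
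balls lie in $A_r$ once $\Lambda$ is big enough. Now let $z\notin A_r$.
Then all balls through $z$ have radius $r$, and
$\sum_i\psi_i(z)\geq(3/4)^3$. With $\chi_i:=\psi_i/\sum_j\psi_j$ we obtain
from \eqref{eq:taylor} that
\begin{equation*}
  |\nabla g-\nabla f|\leq
  \sum_i\big(|\nabla\chi_i|\,|P_i-f|+\chi_i|\nabla P_i-\nabla f|\big)
  \lesssim r^{s-1}
\end{equation*}
at $z$. None of the constants so far depends on $\Lambda$. As $s>1$, we
may fix $\Lambda$ so that $\nabla g\neq 0$ outside $A_r$.

Next we count the balls that meet the $r$-neighborhood of $A_r$. If such a
ball is not contained in $A_r$, then it has radius $r$. Its double is
connected and meets both $A_r$ and its complement, hence it meets
$\Sigma_r$. By thinness there are $\lesssim\cov_r(\Sigma_r)$ balls of this
kind. Moreover, there are $\lesssim 1$ balls of radius $1$.

Any remaining ball $B$ belongs to $\cF_1$, lies in $A_r$, and has its
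radius in $[r,1)$. By the definition of $R(x)$ and by continuity we have
$\osc_Bf\geq r^s$. We read $f$ in the chart at the center of $B$. There it
has Lipschitz constant $\lesssim r^{s-1}$, and somewhere it differs from
its mean $f_B$ by at least $r^s/3$. So it differs from $f_B$ by at least
$r^s/6$ on a subset of volume $\gtrsim r^n$. The Sobolev--Poincar\'e
inequality, whose constant does not depend on the radius, yields
\begin{equation*}
  \int_B|\nabla f|\gtrsim\|f-f_B\|_{L^{n/(n-1)}(B)}\gtrsim r^{s+n-1},
\end{equation*}
where the exponent is $\infty$ for $n=1$. By thinness there are
$\lesssim r^{1-s-n}\int_{A_r}|\nabla f|$ such balls.

Altogether Proposition~\ref{prp:patching} gives
\begin{equation*}
  r^n\beta_{Cr^s}(f)\lesssim
  r^n+r^n\cov_r(\Sigma_r)+\int_{A_r}r^{1-s}|\nabla f| .
\end{equation*}
We sum over $r\in\D$. For the second term we use Lemma~\ref{lem:packing}
below, noting that $\Sigma_r\subseteq T_r$. For the third term we fix
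$z\in M$. The numbers $r^{1-s}|\nabla f(z)|$ with $z\in A_r$ form a
geometric progression whose terms are at most $\Lambda^{s-1}$. So their
sum is $\lesssim 1$, and we integrate over $M$.
\end{proof}

We state the packing estimate for maps $f\colon M\to\R^m$, as we need it
again in Section~\ref{sec:integrability}. Let
$\sigma_1(x)\geq\dots\geq\sigma_m(x)$ be the singular values of $Df_x$ and
let
\begin{equation*}
  \rho_i:=\sigma_i^{1/(s-1)} .
\end{equation*}

\begin{lem}[Packing]\label{lem:packing}
Let $s>1$, where $s\geq 2$ if $m\geq 2$. Let $\|f\|_{\cC^s}\leq 1$ and
$\Lambda\geq 1$. For $r\in\D$ let $T_r$ be the set of all $x\in M$ with
the following properties:
\begin{enumerate}[(1)]
\item $\rho_m(x)\geq r$, and $\sigma_{m-1}(x)\geq r$ if $m\geq 2$.
\item There is a point $z$ with $|z-x|\leq\Lambda r$ and
$\rho_m(z)\leq\Lambda r$.
\end{enumerate}
Then $\sum_{r\in\D}r^n\cov_r(T_r)\leq C(M,m,s,\Lambda)$.
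\end{lem}

\begin{proof}
Let $x\in T_r$. We first find a ball $B(x',2cr)\subseteq B(x,r)$ on which
$\rho_m\geq cr$. Let $G(v)$ be the $m\times N$-matrix whose rows are the
gradients of the components of $f$ at $\theta_x(v)$. Its singular values
are the $\sigma_i(\theta_x(v))$. Let $A$ be the Taylor polynomial of $G$
of degree $k-1$ at $0$, and let $0<\varepsilon<1$. On the ball
$\{|v|\leq\varepsilon r\}$ we have
\begin{equation}\label{eq:GA}
  |G-A|\leq C(\varepsilon r)^{s-1}.
\end{equation}
If $m\geq 2$, then $G$ is Lipschitz and $s-1\geq1$, so we also have
$|A-A(0)|\leq C\varepsilon r$. Singular values are $1$-Lipschitz in the
operator norm. For small $\varepsilon$ property (1) therefore implies
$\sigma_i(A)\leq 2\sigma_i(x)$ on this ball for all $i<m$.

Now $\det(AA^\top)=\prod_i\sigma_i(A)^2$ is a non-negative polynomial of
bounded degree. On our ball its gradient is at most $C/(\varepsilon r)$
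times its maximum. So there is a smaller ball of radius
$\gtrsim\varepsilon r$ on which it is at least half of its maximum, and
hence at least $\frac12\prod_i\sigma_i(x)^2$. There we have
$\sigma_m(A)\geq 2^{-m}\sigma_m(x)\geq 2^{-m}r^{s-1}$. We fix
$\varepsilon$ so small that \eqref{eq:GA} gives
$\sigma_m(G)\geq 2^{-m-1}r^{s-1}$ on the smaller ball. This provides
$B(x',2cr)$.

Next we consider the function
\begin{equation*}
  \omega(w):=\min_{z\in M}\max\{|w-z|,\rho_m(z)\},
\end{equation*}
which does not depend on $r$. On $B(x',cr)$ we have $\omega\geq cr$ by
construction and $\omega\leq(\Lambda+1)r$ by property (2). Letting $x$
range over a maximal $2r$-separated subset of $T_r$ we obtain
\begin{equation*}
  r^n\cov_r(T_r)\lesssim\vol\{cr\leq\omega\leq(\Lambda+1)r\}.
\end{equation*}
Any point of $M$ lies in the set on the right for a bounded number of
$r\in\D$ only.
\end{proof}

\subsection{Lipschitz Functions}

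\begin{proof}[Proof of Proposition~\ref{prp:sum} for $s=1$ and $n\geq3$]
Let $f_r$ be obtained from $f$ by mollification at scale $r$, using a
fixed finite atlas and partition of unity. Then $|f-f_r|\lesssim r$ and
$|\nabla f_r|\lesssim 1$. The mollifier $\varphi$ satisfies
$\sum_{r\in\D}r^{1/2}(1+|\xi|)^{1/2}|\hat\varphi(r\xi)|^2\lesssim 1$
uniformly in $\xi$. So Plancherel's theorem gives
\begin{equation*}
  \sum_{r\in\D}r^{1/2}\|f_r\|^2_{W^{5/4,2}}
  \lesssim\|f\|^2_{W^{1,2}}\lesssim 1 .
\end{equation*}
By the description of $W^{1/4,2}$ in terms of the Gagliardo seminorm, the
bounded positive functions
\begin{equation}\label{eq:energy}
  e_r(x):=r^{1/2}\left(1+\int_M
  \frac{|\nabla f_r(x)-\nabla f_r(z)|^2}{|x-z|^{n+1/2}}\dd z\right)
  \quad\text{satisfy}\quad
  \sum_{r\in\D}\int_Me_r\lesssim 1 .
\end{equation}
Now we fix $r$ and we consider the positive $1$-Lipschitz function
\begin{equation*}
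  R(x):=\sup\Big\{R\leq\sqrt r \Bigm| \int_{B(x,R)}e_r\leq r^n\Big\}.
\end{equation*}
By Lemma~\ref{lem:cover} there is a thin cover of $M$ by balls
$B(x,R(x))$. Each of them has radius $\sqrt r$, or else the integral of
$e_r$ over it equals $r^n$. So their number is
$\lesssim r^{-n/2}+r^{-n}\int_Me_r$.

We claim that on each of these balls $f$ is within $Cr$ of an affine
function on $\R^N$. Let $u:=f_r\circ\theta_x$ on the Euclidean ball $B$ of
radius $R(x)$. As
$|\nabla u(v)-\nabla u(w)|\lesssim
|\nabla f_r(\theta_xv)-\nabla f_r(\theta_xw)|+|v-w|$, we have
\begin{equation*}
  [\nabla u]^2:=\int_B\int_B
  \frac{|\nabla u(v)-\nabla u(w)|^2}{|v-w|^{n+1/2}}\dd v\dd w
  \lesssim r^{-1/2}\int_{B(x,R(x))}e_r\leq r^{n-1/2}.
\end{equation*}
Let $\ell$ be the affine function for which $u-\ell$ and its gradient have
mean zero on $B$. We define $q'$ and $q$ by $n/q'=n/2-1/4$ and
$n/q=n/q'-1$. The latter number is positive since $n\geq 3$. The ordinary
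and the fractional Sobolev--Poincar\'e inequality are both invariant under
scaling, and they yield
\begin{equation*}
  \|u-\ell\|_{L^q(B)}\lesssim\|\nabla(u-\ell)\|_{L^{q'}(B)}
  \lesssim[\nabla u]\lesssim r^{1+n/q}.
\end{equation*}
Let $a:=\sup_B|u-\ell|$. As $u-\ell$ has mean zero and bounded gradient,
we have $a\lesssim R(x)$, and $|u-\ell|\geq a/2$ on a subset of $B$ of
volume $\gtrsim a^n$. Hence $a^{1+n/q}\lesssim r^{1+n/q}$, which means
$a\lesssim r$. Finally, $v=D\theta_x(0)^\top(\theta_x(v)-x)+O(|v|^2)$ and
$|v|^2\leq r$. So $\ell\circ\theta_x^{-1}$ is within $Cr$ of an affine
function on $\R^N$, and the claim follows.

Now Proposition~\ref{prp:patching} gives
$r^n\beta_{Cr}(f)\lesssim r^{n/2}+\int_Me_r$, which is summable by
\eqref{eq:energy}.
\end{proof}

\begin{lem}\label{lem:surface}
If $n\leq 2$ and $\|f\|_{\cC^1}\leq 1$, then $\Pers_n(f)\lesssim 1$.
\end{lem}

\begin{proof}
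By Theorem~\ref{thm:barcode}.(2) total persistence is lower semicontinuous
under uniform convergence. Moreover, $f$ is a uniform limit of Morse
functions with $\cC^1$-norm $\lesssim1$. So we may assume that $f$ is a
Morse function. For $n=1$ we then have
$\Pers_1(f)=\int\#f^{-1}(t)\dd t=\int_M|\nabla f|$ by
Theorem~\ref{thm:barcode}.(1).

Now let $n=2$, let $t$ be a regular value, and let $0<\delta\leq 1$. We
call a circle in $f^{-1}(t)$ \emph{short} if its length is less than
$c\delta$, for a small constant $c$, and \emph{long} otherwise. A short
circle through $x$ bounds a closed disc in $B(x,c\delta)$, and
$|f-t|<\delta/4$ on this disc. Two such discs that meet lie in a common
chart, so they are nested. We choose small disjoint neighborhoods of the
maximal discs. Just outside such a disc $f-t$ has a constant sign. Using a
cutoff function supported in its neighborhood, we replace $f$ near the
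disc by the constant $t\pm\delta/4$ with that sign. This removes all short
circles from the level $t$ and it adds no new points to it. After a small
perturbation we obtain a Morse function $g$ with $\|f-g\|_\infty<\delta$,
for which $t$ is a regular value and $b(g^{-1}(t))$ is at most twice the
number of long circles.

Let $w(t,\delta)$ be the number of bars of $f$ that contain
$[t-\delta,t+\delta]$ in their interior. By
Theorem~\ref{thm:barcode}.(1--2) we have $w(t,\delta)\leq b(g^{-1}(t))$.
As no bar is longer than $2$, integration and the coarea formula give
\begin{equation*}
  \tfrac14\Pers_2(f)=\int_\R\int_0^1w(t,\delta)\dd\delta\dd t
  \leq\frac2c\int_\R\operatorname{length}\big(f^{-1}(t)\big)\dd t
  =\frac2c\int_M|\nabla f| .
  \qedhere
\end{equation*}
\end{proof}

\section{Integrability}
\label{sec:integrability}

Let $1\leq m\leq n$ and recall that $d=n-m+1$.

\begin{thm}\label{thm:integrability}
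Let $s\geq d$. Any map $f\colon M\to\R^m$ of class $\cC^s$ satisfies
\begin{equation*}
  \int_{\R^m}b\big(f^{-1}(y)\big)^{s/d}\dd y\lesssim\|f\|_{\cC^s}^m .
\end{equation*}
\end{thm}

Taking $M=S^n$, this includes compactly supported maps $\R^n\to\R^m$,
which is the setting of \cite{Gul84,Gul85}. Both sides are homogeneous of
degree $m$, so we assume $\|f\|_{\cC^s}\leq 1$ from now on.

\begin{remark}
For a Morse function the theorem is immediate from the decomposition into
bars. Indeed, by Theorem~\ref{thm:barcode}.(1) and Minkowski's inequality
\begin{equation*}
  \big\|b(f^{-1}(-))\big\|_{L^{s/n}}
  =\Big\|\sum_I\mathbf{1}_I\Big\|_{L^{s/n}}\leq\Pers_{n/s}(f),
\end{equation*}
and Theorem~\ref{thm:pers} applies. In the general proof the functions
$a_{R,r}$ take the place of the bars of length about $r^s$.
\end{remark}

\subsection{Fibers of Positive Dimension}

Here we assume $n>m$, so that $s\geq d\geq 2$. By \cite{Bat93} the
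critical values of a map of class $C^{n-m,1}$ form a null set. So it
suffices to integrate over the open set of regular values, on which
$b(f^{-1}(y))$ is locally constant. We use the functions $\rho_i\leq 1$
from Lemma~\ref{lem:packing}.

\begin{dfn}
A \emph{type} is a tuple $R=(R_1\geq\dots\geq R_{m-1})$ of elements of
$\D$. We set $\kappa_R:=R_1\cdots R_{m-1}$. For $r\in\D$ we put $R_m:=r$,
and we let $W_{R,r}$ be the set of all $z\in M$ such that
\begin{equation*}
  R_i\leq\max\{\rho_i(z),r\}<2R_i\quad\text{for } i=1,\dots,m
\end{equation*}
and such that $\rho_m(x)\geq r$ for some $x\in B(z,2r)$. For $y\in\R^m$ we
set
\begin{equation*}
  S_{R,r}(y):=\{z\in W_{R,r}\mid |f(z)-y|<(2r)^s\}
  \quad\text{and}\quad
  a_{R,r}(y):=\cov_r\big(S_{R,r}(y)\big).
\end{equation*}
\end{dfn}

We note that $W_{R,r}$ is empty unless $R_i\geq r$ for all $i$. For $m=1$
there is just the empty type, and $\kappa_R=1$.

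\begin{prp}\label{prp:estimates}
Any regular value $y$ satisfies
\begin{equation}\label{eq:top}
  b\big(f^{-1}(y)\big)\lesssim\sum_R\sum_{r\in\D}a_{R,r}(y).
\end{equation}
Moreover, for any type $R$ we have
\begin{align}
  \sum_{r\in\D}r^n\cov_r(W_{R,r})&\lesssim\log(2/\kappa_R),
  \label{eq:pack}\\
  \int_{\R^m}a_{R,r}&\lesssim
  \kappa_R^{s-1}\,r^{s+m-1}\cov_r(W_{R,r}),\quad\text{and}
  \label{eq:L1}\\
  \sup_y a_{R,r}(y)&\lesssim\kappa_R^{-1}r^{-d}.
  \label{eq:Linf}
\end{align}
\end{prp}

The four inequalities are shown in the four lemmas below. First we deduce
the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:integrability} for $n>m$]
Let $p:=s/d\geq 1$. Any non-negative sequence satisfies
$(\sum_ja_j)^p\leq p\sum_ja_j(\sum_{i\leq j}a_i)^{p-1}$. By
\eqref{eq:Linf} we have
$\sum_{r'\geq r}a_{R,r'}\lesssim\kappa_R^{-1}r^{-d}$. Using \eqref{eq:L1},
the identity $s+m-1-d(p-1)=n$, and \eqref{eq:pack} we obtain
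\begin{align*}
  \int\Big(\sum_ra_{R,r}\Big)^p
  &\lesssim\sum_r\big(\kappa_R^{-1}r^{-d}\big)^{p-1}\int a_{R,r}\\
  &\lesssim\kappa_R^{s-p}\sum_rr^n\cov_r(W_{R,r})
  \lesssim\kappa_R^{s-p}\log(2/\kappa_R).
\end{align*}
Now $p<s$, since $d\geq 2$. So the $p$-th roots of the right hand side are
summable over all types $R$. The theorem follows from \eqref{eq:top} and
Minkowski's inequality.
\end{proof}

\begin{lem}
The inequality \eqref{eq:top} holds.
\end{lem}

\begin{proof}
We may assume that $Z:=f^{-1}(y)$ is non-empty. We consider the
$1$-Lipschitz function
\begin{equation*}
  \tau(x):=\min_{z\in M}\max\big\{|x-z|,\ \rho_m(z),\ |f(z)-y|^{1/s}\big\}.
\end{equation*}
It is positive, as $y$ is a regular value, and on $Z$ we have
$\tau\leq\rho_m\leq 1$. Let $Z_r:=\{x\in Z\mid r\leq\tau(x)<2r\}$. For
$x\in Z_r$ we have $\rho_m(x)\geq r$. So a point $z$ attaining the minimum
for $x$ lies within $2r$ of $x$ and belongs to $S_{R,r}(y)$ for some type
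$R$. Hence $\cov_r(Z_r)\lesssim\sum_Ra_{R,r}(y)$, and it suffices to show
$b(Z)\lesssim\sum_r\cov_r(Z_r)$.

By \eqref{eq:taylor} there is a constant $C_1$ with $|f-P_x|\leq C_1t^s$
on $B(x,2t)$ for all $x$ and $t$. We fix $0<\varepsilon\leq\frac18$ with
$3C_1\varepsilon^s\leq\frac14$. Lemma~\ref{lem:cover} provides a cover of
$Z$ by balls $B(x_i,r_i)$, $i=1,\dots,J$, with $x_i\in Z$,
$r_i=\varepsilon\tau(x_i)$, and $|x_i-x_j|\geq\max\{r_i,r_j\}$ for
$i\neq j$. Thus $J\lesssim\sum_r\cov_r(Z_r)$. If the doubles of two of the
corresponding balls of $\R^N$ meet, then their radii differ by a factor of
at most $2$. So the doubled balls form a thin family as well. Now we set
\begin{equation*}
  q_i(z):=1-\frac{|z-x_i|^2}{(2r_i)^2}
  -\frac{|P_{x_i}(z)-y|^2}{(2C_1r_i^s)^2}
  \quad\text{and}\quad
  g:=\sum_i(q_i)_+^3\colon M\to\R .
\end{equation*}
On $Z\cap B(x_i,r_i)$ we have $q_i\geq\frac12$, hence $g\geq\frac18$ on
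$Z$.

We show that $Z$ is a retract of $U:=\{g>0\}$. On the regular points of
$f$ let $Df^+$ be the right inverse $Df^\top(Df\,Df^\top)^{-1}$. It has
norm $1/\sigma_m$, and it is locally Lipschitz since $s\geq 2$. For
$x\in U$ we solve
\begin{equation*}
  \dot\gamma=Df^+_\gamma\,(y-f(x)),\qquad\gamma(0)=x,
\end{equation*}
so that $f(\gamma(t))-y=(1-t)(f(x)-y)$. We choose $i$ with $q_i(x)>0$ and
we write $\tau_i:=\tau(x_i)$. Then $|x-x_i|<\tau_i/4$ and
$|f(x)-y|<3C_1r_i^s\leq\tau_i^s/4$. By the definition of $\tau_i$ we have
$\sigma_m\geq\tau_i^{s-1}$ on the compact set
\begin{equation*}
  \{z\in M\mid |z-x_i|\leq\tau_i/2,\ |f(z)-y|\leq\tau_i^s/4\}.
\end{equation*}
While $\gamma$ is in this set its speed is at most $\tau_i/4$. So it
exists and stays in this set up to time $1$. The map $x\mapsto\gamma(1)$
does not depend on $i$, it is continuous, and it is a retraction
$U\to Z$.

The $2$-jet of $g$ at $z$ is that of the sum of all $q_i^3$ with
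$q_i(z)>0$. By Lemma~\ref{lem:nerve} only $\lesssim J$ such sums occur. So
by Lemma~\ref{lem:morse} there is a Morse function $g'$ with $\lesssim J$
critical points and $\|g-g'\|_\infty<\frac1{32}$. For a regular value
$t\in(\frac1{32},\frac3{32})$ of $g'$ we have the interleaving inclusions
$Z\subseteq\{g'\geq t\}\subseteq U$. Thus $Z$ is a retract of
$\{g'\geq t\}$, and the Morse inequalities give
$b(Z)\leq b(\{g'\geq t\})\lesssim J$.
\end{proof}

\begin{lem}
The inequality \eqref{eq:pack} holds.
\end{lem}

\begin{proof}
Let $z\in W_{R,r}$ and let $x\in B(z,2r)$ with $\rho_m(x)\geq r$. We use
Lemma~\ref{lem:packing} with $\Lambda=2$. For $m=1$ we have $x\in T_r$.
For $m\geq 2$ suppose that $r\leq cR_{m-1}^{s-1}$ for a small constant
$c$. Then $R_{m-1}>r$, hence $\sigma_{m-1}(z)\geq R_{m-1}^{s-1}\geq r/c$.
As $\sigma_{m-1}$ is Lipschitz, we get $\sigma_{m-1}(x)\geq r$ and again
$x\in T_r$. In both cases $\cov_r(W_{R,r})\lesssim\cov_r(T_r)$, so these
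scales contribute $\lesssim 1$ in total. There are
$\lesssim\log(2/R_{m-1})\leq\log(2/\kappa_R)$ other scales, and each of
them contributes $\lesssim 1$.
\end{proof}

\begin{lem}
The inequality \eqref{eq:L1} holds.
\end{lem}

\begin{proof}
Let $Q$ be a cube of our tiling that contains a point $z\in W_{R,r}$. Then
$Q\cap M\subseteq B(z,r)$. On the unit ball the map
$v\mapsto r^{-s}f(\theta_z(rv))$ is at bounded $C^1$-distance from its
Taylor polynomial $P$ of degree $k$. At the points corresponding to
$W_{R,r}$ we therefore have $\sigma_i(DP)\leq C(R_i/r)^{s-1}$ for all
$i\leq m$. By Theorem~\ref{thm:semialg}.(3) the $(2r)^s$-neighborhood of
$f(W_{R,r}\cap Q)$ has measure
\begin{equation*}
  \lesssim r^{sm}\prod_{i<m}(R_i/r)^{s-1}=\kappa_R^{s-1}r^{s+m-1}.
\end{equation*}
Now $a_{R,r}$ is the sum of the indicator functions of these
neighborhoods.
\end{proof}

\begin{lem}
The inequality \eqref{eq:Linf} holds.
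\end{lem}

\begin{proof}
Let $S:=S_{R,r}(y)$ be non-empty. We show that
\begin{equation}\label{eq:step}
  \cov_{R_{i+1}}(S)\lesssim(R_i/R_{i+1})^{n-i}\cov_{R_i}(S)
  \quad\text{for } i=1,\dots,m-1 .
\end{equation}
Together with $\cov_{R_1}(S)\lesssim R_1^{-n}$ and $R_m=r$ these
inequalities multiply to $\cov_r(S)\lesssim\kappa_R^{-1}r^{-d}$.

If $R_i=r$, then $R_{i+1}=r$ and there is nothing to prove. Otherwise we
have $\sigma_i\geq R_i^{s-1}$ on $S$. For a small constant $\varepsilon$
we cover $S$ by at most $C(\varepsilon)\cov_{R_i}(S)$ balls of radius
$\varepsilon R_i$, and we work in the chart at the center of one of them.
On this ball the Taylor polynomial $P$ of $f$ satisfies
$|Df-DP|\leq C(\varepsilon R_i)^{s-1}$. So we have
$\sigma_i(DP)\geq\lambda:=cR_i^{s-1}$ at the points of $S$, with $c$
independent of $\varepsilon$. Moreover, any two points $v,w$ of $S$ in
this ball satisfy
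\begin{equation*}
  |P(v)-P(w)|\leq 2(2r)^s+C(\varepsilon R_i)^{s-1}|v-w| .
\end{equation*}
Now suppose that $v$ and $w$ lie in the same one of the $L$ sets provided
by Lemma~\ref{lem:graphs}. Then
\begin{equation*}
  |v-w|\leq L|\pi v-\pi w|+C'r^sR_i^{1-s}+C'\varepsilon^{s-1}|v-w|,
\end{equation*}
where $C'$ does not depend on $\varepsilon$. We fix $\varepsilon$ so that
the last term can be absorbed. As $R_i\geq r$, this leaves
$|v-w|\lesssim|\pi v-\pi w|+r$. The image of our ball under
$\pi\colon\R^n\to\R^{n-i}$ is covered by $\lesssim(R_i/R_{i+1})^{n-i}$
balls of radius $R_{i+1}\geq r$. This proves \eqref{eq:step}.
\end{proof}

\subsection{The Banach Indicatrix}
\label{sec:indicatrix}

Now let $n=m$. For a map $f$ and a Borel subset $E$ of its domain we write
$\mu(f,E)(y):=\#(E\cap f^{-1}(y))$, and we omit $E$ if it is the whole
domain. By the area formula $\mu(f)$ is integrable for Lipschitz $f$, with
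integral $\int|\det Df|$. So $b(f^{-1}(y))=\mu(f)(y)$ almost everywhere,
and Theorem~\ref{thm:integrability} holds for $s=1$.

From now on let $s>1$. In this subsection constants depend on $n$ and $s$
only. We say that $f\colon[0,1]^n\to\R^n$ is \emph{normalized} if
$\|Df\|_{\cC^{s-1}}\leq 1$. As $M$ is covered by finitely many cubes, the
following proposition completes the proof of
Theorem~\ref{thm:integrability}.

\begin{prp}\label{prp:indicatrix}
Any normalized map $f$ satisfies $\|\mu(f)\|_{L^s}\lesssim 1$.
\end{prp}

\begin{dfn}
A \emph{piece} of $f$ of \emph{weight} $\lambda>0$ is a continuous map
$\phi\colon[0,1]^n\to[0,1]^n$ such that $\lambda^{-1}f\circ\phi$ is
normalized.
\end{dfn}

\begin{proof}[Proof of Proposition~\ref{prp:indicatrix}]
We use induction on $n$, the case $n=0$ being trivial. We apply
Lemma~\ref{lem:pieces} below to $f$, then to each of the normalized maps
$\lambda_i^{-1}f\circ\phi_i$, and so on. Weights multiply under
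composition. So the pieces of the $j$-th generation satisfy
$\sum\lambda^{n/s}\leq 2^{-j}$, where generation $0$ consists of the
identity. Multiplying a map by $\lambda$ multiplies the $L^s$-norm of its
indicatrix by $\lambda^{n/s}$. Thus each piece $\phi$ of weight $\lambda$
comes with a set $G_\phi$ such that
$\|\mu(f\circ\phi,G_\phi)\|_{L^s}\lesssim\lambda^{n/s}$. The sum $u$ of
the functions $\mu(f\circ\phi,G_\phi)$ over all generations therefore
satisfies $\|u\|_{L^s}\lesssim 1$.

The critical values of the countably many maps $f\circ\phi$ form a null
set. So for each $j$ we have
\begin{equation*}
  \mu(f)\leq u+\sum_{\phi\text{ of generation }j}\mu(f\circ\phi)
\end{equation*}
almost everywhere. The last sum vanishes outside a set of measure
$\lesssim\sum\lambda^n\leq 2^{-j}$. Hence $\mu(f)\leq u$ almost
everywhere.
\end{proof}

\begin{lem}\label{lem:pieces}
Suppose that Proposition~\ref{prp:indicatrix} holds in dimension $n-1$,
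and let $f\colon[0,1]^n\to\R^n$ be normalized. Then $\{Df\neq 0\}$ is
covered by a Borel set $G$ with $\|\mu(f,G)\|_{L^s}\lesssim 1$ and the
images of countably many pieces $\phi_i$, whose weights satisfy
$\sum_i\lambda_i^{n/s}\leq\frac12$.
\end{lem}

\begin{proof}
For a constant $\Lambda>1$ we consider the maximal closed dyadic cubes
$Q=x_Q+\ell_Q[0,1]^n$ with $\max_Q|Df|\geq\Lambda\ell_Q^{s-1}$. They cover
$\{Df\neq 0\}$ and they have disjoint interiors, so
$\sum_Q\ell_Q^n\leq 1$. Each of them has a parent that violates the
inequality. Thus the rescaled map
\begin{equation*}
  f_Q(v):=\ell_Q^{-s}f(x_Q+\ell_Qv)
  \quad\text{satisfies}\quad
  \Lambda\leq\max|Df_Q|\leq 2^{s-1}\Lambda .
\end{equation*}
This rescaling does not increase the $\alpha$-H\"older seminorm of the
$k$-th derivative. So $Df_Q$ differs from its Taylor polynomial of degree
$k-1$ by a function whose $\cC^{s-1}$-norm is bounded independently of
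$\Lambda$. For polynomials of degree at most $k-1$ the maximum on the cube
is comparable to the norm of the $(k-1)$-jet at any given point. Hence we
may fix $\Lambda$ and then $C_0$ so that each $Df_Q$ belongs to the
following family $\mathcal{U}$. It consists of all matrix-valued functions
$u$ on $[0,1]^n$ with $\|u\|_{\cC^{s-1}}\leq C_0$ whose $(k-1)$-jet has
norm at least $1$ at every point.

For an integer $J$ we divide $[0,1]^n$ into $J^n$ equal subcubes. We call
a subcube \emph{active} for $u$ if it meets $\{|u|\leq J^{1-s}\}$. Let
$\eta(J)$ be the largest fraction of active subcubes for any
$u\in\mathcal{U}$. We claim that $\eta(J)\to 0$. The derivative of a
$C^1$-function vanishes almost everywhere on its zero set. So the
$(k-1)$-jet of $u\in\mathcal{U}$ vanishes almost everywhere on $\{u=0\}$,
and this compact set has to be null. Moreover, $\mathcal{U}$ is compact in
$C^{k-1}$. If $u_j\to u$ in $\mathcal{U}$ and $J_j\to\infty$, then the
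active subcubes for $u_j$ eventually lie in any given neighborhood of
$\{u=0\}$. This proves the claim.

Now we consider a subcube $v_0+J^{-1}[0,1]^n$ that is active for $Df_Q$,
and we set $g(v):=J^sf_Q(v_0+v/J)$. Then $\{|Df_Q|\leq J^{1-s}\}$
corresponds to $\{|Dg|\leq 1\}$. We have $g=P+e$, where $P$ is a
polynomial map of degree at most $k$ and $\|e\|_{\cC^s}\leq C$. No
constant in this paragraph depends on $J$. On $\{|Dg|\leq 1\}$ we have
$|DP|\leq C$. So by Theorem~\ref{thm:semialg}.(3) the image of this set
under $P$ is covered by at most $C$ unit balls. For each of their centers
$y$ we apply Theorem~\ref{thm:semialg}.(4) to the compact set
\begin{equation*}
  \{(v,P(v)-y)\mid v\in[0,1]^n,\ |P(v)-y|\leq 1\}.
\end{equation*}
In this way we cover $\{|Dg|\leq 1\}$ by the images of at most $C$ maps
$\phi\colon[0,1]^n\to[0,1]^n$, for which $\phi$ and $P\circ\phi-y$ are
bounded in $\cC^{k+1}$. By the chain rule
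$g\circ\phi-y=(P\circ\phi-y)+e\circ\phi$ is bounded in $\cC^s$. Undoing
both rescalings we obtain pieces of $f$ of weight $C(\ell_Q/J)^s$. The sum
over all $Q$ and all active subcubes is
\begin{equation*}
  \sum_i\lambda_i^{n/s}\leq C\sum_Q\eta(J)J^n(\ell_Q/J)^n\leq C\eta(J).
\end{equation*}
We fix $J$ so that this is at most $\frac12$.

It remains to treat the sets $G_Q:=\{|Df_Q|\geq J^{1-s}\}$. We extend
$f_Q$ to a fixed neighborhood of the cube, keeping its derivative bounded
in $\cC^{s-1}$. At any point of $G_Q$ some entry of $Df_Q$ is bounded away
from zero, say $\partial_1f_{Q,1}$. By the inverse function theorem
$v\mapsto(f_{Q,1}(v),v_2,\dots,v_n)$ maps a neighborhood of this point
diffeomorphically onto a cube of fixed size. This neighborhood contains a
ball of fixed size around the point, and the inverse is bounded in
$\cC^s$. In the new coordinates $f_Q$ takes the form
$(t,v')\mapsto(t,F_t(v'))$, where $DF_t$ is bounded in $\cC^{s-1}$
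uniformly in $t$. By Fubini's theorem and our hypothesis in dimension
$n-1$, the indicatrix of this map is bounded in $L^s$. Boundedly many such
neighborhoods cover $G_Q$, so $\|\mu(f_Q,G_Q)\|_{L^s}\lesssim 1$. For
$G:=\bigcup_Q(x_Q+\ell_QG_Q)$ we conclude that
$\|\mu(f,G)\|_{L^s}\lesssim\sum_Q(\ell_Q^s)^{n/s}\leq 1$.
\end{proof}

\subsection{Sharpness of the Exponents}

Both of the following examples are variants of standard constructions;
compare \cite{Gul85,CEHM10,ST20}.

\begin{exm}\label{exm:sharp}
Let $s\geq 1$, $J_j:=\lfloor 2^{jd}/j^2\rfloor$, and $h_j:=2^{-js}/j$. As
$\sum_jJ_j2^{-jd}<\infty$, some cube in $\R^d$ contains a family of
disjoint closed balls with $J_j$ members of radius $2^{-j}$ for each
$j\geq1$. On each of these we place a rescaled copy of a fixed radial bump
function, of height $h_j$. Their sum $w$ is of class $\cC^s$, and even of
class $C^s$ if $s$ is an integer. In a chart $\R^{m-1}\times\R^d$ of $M$
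we set $f(u,v):=(u,w(v))$ near $[0,1]^{m-1}\times\operatorname{supp}w$,
and we extend $f$ to $M$ by a cutoff. For $u\in[0,1]^{m-1}$ and $0<t<h_j$
the fiber over $(u,t)$ has at least $J_j$ components. So
\eqref{eq:problem} is at least $\sup_jh_jJ_j^p$, which is infinite for
$p>s/d$. In particular, for $s<d$ not even the number of components needs
to be integrable. For $m=1$ there are at least $J_j-1$ bars of length at
least $h_j$, hence $\Pers_p(f)=\infty$ for $p<n/s$.
\end{exm}

\begin{exm}
Let $0<s<1$ and let $q$ be a large integer. The function
\begin{equation*}
  f(x):=\sum_{j\geq 1}q^{-js}\sum_{i=1}^n\cos(2\pi q^jx_i)
\end{equation*}
on $\R^n/\Z^n$ is of class $\cC^s$. We consider the $q^{jn}$ cubes of side
$q^{-j}$ centered at the maxima of the $j$-th term. From the center to the
boundary of such a cube this term drops by at least $2q^{-js}$. All other
terms together oscillate by $\lesssim q^{-js}(q^{s-1}+q^{-s})$ on it. So
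by Theorem~\ref{thm:barcode}.(3) we have
$\beta_{q^{-js}}(f)\geq q^{jn}-1$ for all $j$. If $\Pers_{n/s}(f)$ were
finite, then $\delta^{n/s}\beta_\delta(f)$ would tend to $0$ with
$\delta$. Thus Theorem~\ref{thm:pers} does not extend to $s<1$.
\end{exm}

\appendix

\section{Semialgebraic Families}

A \emph{semialgebraic family} is the family of fibers of a semialgebraic
subset of $\R^a\times\R^b$ over $\R^a$. In our applications the parameters
are the coefficients of polynomials of bounded degree. It is essential
that the following bounds do not depend on the size of these coefficients.

\begin{thm}\label{thm:semialg}
In (1), (2), and (4) let $X$ be a member of a fixed semialgebraic family.
The constant $L$ depends on this family, and in (4) also on $n$ and $k$.
\begin{enumerate}[(1)]
\item \emph{(Uniform finiteness, \cite{BCR98}.)} The set $X$ has at most
$L$ connected components.
\item \emph{(Quasi-convex decomposition, \cite{KP06}.)} The set $X$ is a
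union of at most $L$ subsets, within each of which any two points $v,w$
are joined by a path of length at most $L|v-w|$.
\item \emph{(Quantitative Sard theorem, \cite{Yom83,YC04}.)} Let
$P\colon\R^n\to\R^m$ be polynomial of degree at most $k$, with $m\leq n$,
and let $\lambda_1\geq\dots\geq\lambda_m\geq 1$. Then the image under $P$
of $\{v\mid |v|\leq 1,\ \sigma_i(DP_v)\leq\lambda_i\text{ for all }i\}$ is
covered by at most $C(n,m,k)\lambda_1\cdots\lambda_m$ unit balls.
\item \emph{(Algebraic lemma, \cite{Gro87,Bur08}.)} If
$X\subseteq[-1,1]^b$ is compact of dimension at most $n$, then it is the
union of the images of at most $L$ maps $[0,1]^n\to X$ of
$\cC^{k+1}$-norm at most $L$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:graphs}
Let $P\colon\R^n\to\R^m$ be polynomial of degree at most $k$, let
$1\leq i\leq m\leq n$, and let $\lambda>0$. Then
$\{\sigma_i(DP)\geq\lambda\}$ is covered by at most $L=L(n,m,k)$ sets, for
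each of which there is a coordinate projection
$\pi\colon\R^n\to\R^{n-i}$ such that any two of its points satisfy
\begin{equation*}
  |v-w|\leq L\big(|\pi v-\pi w|+\lambda^{-1}|P(v)-P(w)|\big).
\end{equation*}
\end{lem}

\begin{proof}
Dividing $P$ by $\lambda$ we may assume $\lambda=1$. At a point with
$\sigma_i(DP)\geq 1$ we choose an $i\times i$-submatrix $A$ of $DP$ with
$|\det A|$ maximal, so that $|\det A|\gtrsim\sigma_1\cdots\sigma_i$. Let
$P'$ consist of the components of $P$ that correspond to the rows of $A$,
let $\pi$ forget the coordinates that correspond to its columns, and let
$F:=(P',\pi)$. Up to the order of the coordinates we have
\begin{equation*}
  DF=\begin{pmatrix}A&B\\0&1\end{pmatrix}
  \quad\text{and}\quad
  DF^{-1}=\begin{pmatrix}A^{-1}&-A^{-1}B\\0&1\end{pmatrix}
\end{equation*}
at this point. By Cramer's rule and the maximality of $|\det A|$ the
entries of $A^{-1}B$ are at most $1$ in absolute value. Those of $A^{-1}$
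are $\lesssim\sigma_1\cdots\sigma_{i-1}/|\det A|\lesssim 1$. Thus, for a
suitable constant $C$, it suffices to cover the open set
$O:=\{|DF^{-1}|<C\}$ for each of the finitely many choices of rows and
columns.

We take a cylindrical decomposition of the semialgebraic set of all
triples $(P,F(v),v)$ with $v\in O$, the coordinates being in this order.
The fibers of $F|_O$ are discrete. So each cell is the graph of a
continuous map over its projection to the first two factors. Hence, for
each $P$, the set $O$ is a union of boundedly many sets $\xi(E)$, where
$E$ belongs to a fixed semialgebraic family and $\xi\colon E\to O$ is a
continuous section of $F$. Locally $\xi$ is the restriction of a local
inverse of $F$, so it stretches the length of any path in $E$ by a factor
of at most $C$. Thus $\xi$ has a bounded Lipschitz constant on each of the
subsets of $E$ provided by Theorem~\ref{thm:semialg}.(2). Their images
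under $\xi$ are the required sets.
\end{proof}

\section{Thin Families of Balls}

The first lemma is a simple case of the Besicovitch covering theorem.

\begin{lem}\label{lem:cover}
Let $A\subseteq M$ be compact and let $R\colon A\to(0,\infty)$ be
continuous. Then $A$ has a thin cover by balls $B(x_i,R(x_i))$ with
$x_i\in A$ and $|x_i-x_j|\geq\max\{R(x_i),R(x_j)\}$ for $i\neq j$.
\end{lem}

\begin{proof}
We choose each $x_i$ to maximize $R$ on the compact subset of $A$ that has
not been covered yet. This gives the separation, and the process stops
because $R$ has a positive minimum. If $z\in\R^N$ lies in the balls around
$x_i$ and $x_j$, then $[x_i,x_j]$ is the strictly longest side of the
triangle with vertices $z$, $x_i$, and $x_j$. So its angle at $z$ exceeds
$\pi/3$. The number of directions in $\R^N$ with pairwise angles exceeding
$\pi/3$ is bounded in terms of $N$.
\end{proof}

\begin{lem}\label{lem:nerve}
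In a thin family of $J$ balls at most $C(N)J$ non-empty subfamilies have a
common point.
\end{lem}

\begin{proof}
We work with the corresponding balls of $\R^N$. Let $B$ be a member with
center $x$ and radius $R$. Any member of radius at least $R$ that meets
$B$ contains a ball of radius $R$ lying within distance $3R$ of $x$. By
thinness and a comparison of volumes there are boundedly many such
members. So $B$ is a smallest member of only boundedly many subfamilies
with a common point.
\end{proof}

\end{document}
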